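\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Polar foliations, isoparametric maps and basic mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrino proved that the leaves of a polar foliation on a simply connected complete manifold $M$ are the level sets of a smooth map $H:M\to\Sigma$ into a section. We show that $H$ can be chosen so that every smooth basic function is a smooth function of $H$. We then prove that every singular Riemannian foliation with compact leaves on a complete manifold, polar or not, has basic mean curvature for a suitable complete metric. In codimension one this is due to Qian and Tang and to Li and Yang. Finally, we show that sections and basic mean curvature cannot always be had together: in each codimension $k\geq 4$ there is a polar foliation on a closed simply connected manifold that is not isoparametric for any metric.
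\end{abstract}

\maketitle

\section{Introduction}

We begin with the definitions needed for our main results, Theorems \ref{thm-map}, \ref{thm-metric} and \ref{thm-example}.

A singular foliation $\F$ of a connected complete Riemannian manifold $(M,g)$ is \emph{Riemannian} if a geodesic that starts orthogonally to a leaf stays orthogonal to the leaves; see Molino \cite{Molino}. Leaves of maximal dimension, and their points, are \emph{regular}; the others are \emph{singular}. A smooth function is \emph{basic} if it is constant on the leaves. The foliation is \emph{polar} if each regular point lies in a \emph{section}, that is, a complete immersed submanifold of complementary dimension that meets every leaf, and does so orthogonally. This holds if and only if the normal distribution of the regular leaves is integrable \cite{Al06}. We say that $\F$ has \emph{basic mean curvature} if the mean curvature vector field of the regular leaves projects to the local leaf spaces. A polar foliation with basic mean curvature is called \emph{isoparametric}.

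For a smooth map $H:M\to X$ to a manifold, consider the conditions
\begin{align}
\langle\nabla(u\circ H),\nabla(v\circ H)\rangle&\in H^*C^\infty(X),\label{eq-T}\\
\Delta(u\circ H)&\in H^*C^\infty(X),\label{eq-I}
\end{align}
for all $u,v\in C^\infty(X)$. When $X=\R^k$, these are the equations $\langle\nabla h_i,\nabla h_j\rangle=b_{ij}\circ H$ and $\Delta h_i=a_i\circ H$, with smooth $b_{ij}$ and $a_i$, required on all of $M$. Together with the integrability of the normal distribution of the regular level sets, they define \emph{isoparametric maps}; see \cite{Terng,Al04}.

\begin{theorem}\label{thm-map}
Let $\F$ be a polar foliation on a simply connected complete Riemannian manifold $M$, and let $\rho:M\to B=M/\F$ be the projection. There are a section $\Sigma$ and a closed topological embedding $G:B\to\Sigma$ such that $H=G\circ\rho$ is smooth and has the following properties.
\begin{enumerate}
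\item[(a)] The basic functions are exactly the functions $u\circ H$ with $u\in C^\infty(\Sigma)$.
\item[(b)] The critical points of $H$ are the singular points of $\F$. The map $H$ satisfies \eqref{eq-T}, and it satisfies \eqref{eq-I} if and only if $\F$ has basic mean curvature.
\item[(c)] If the leaves are compact, then $H$ satisfies both \eqref{eq-T} and \eqref{eq-I} for a complete metric on $M$ that induces the original metric on $B$.
\end{enumerate}
\end{theorem}

The existence of a smooth map $M\to\Sigma$ whose level sets are the leaves is the main theorem of Alexandrino \cite{Al11}. It followed work of Terng \cite{Terng}, Heintze, Liu and Olmos \cite{HLO}, and Alexandrino and Gorodski \cite{AG} on flat sections. The map of \cite{Al11} is flat in the directions normal to the singular strata. For concentric spheres it is $h(|x|)$ with $h$ flat at $0$, so it satisfies neither (a) nor \eqref{eq-T}. Mendes and Radeschi \cite{MR} later found finitely many generators for the basic functions of a closed foliation with finitely many slice types. In (a) no finiteness is assumed, and the target has the least possible dimension. Unlike in \cite{Al11}, the image of $G$ is not a chamber. This cannot be avoided, since (a) turns a corner of angle $\pi/3$ into a cusp.

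\begin{corollary}
The orbits of a polar action of a connected group on a simply connected complete manifold are the level sets of a map $H:M\to\Sigma$ satisfying \eqref{eq-T} and \eqref{eq-I} everywhere, for the given metric.
\end{corollary}

Part (c) is a case of the next result, which needs neither sections nor simple connectivity.

\begin{theorem}\label{thm-metric}
Let $\F$ be a singular Riemannian foliation with compact leaves on a complete manifold $(M,g)$. There is a complete metric $\tilde g$ for which $\F$ is a singular Riemannian foliation with basic mean curvature. If $\F$ is polar for $g$, then $\tilde g$ can be chosen to induce the same metric as $g$ on $M/\F$.
\end{theorem}

Dom\'{\i}nguez \cite{Dom} proved the existence of such a metric for regular Riemannian foliations of compact manifolds, even with non-closed leaves. For singular foliations of codimension one it is due to Qian and Tang \cite{QT} and to Li and Yang \cite{LY}. Like these four authors, we use Moser's method \cite{Moser}. Combining Theorem \ref{thm-metric} with the generators of \cite[Theorem C]{MR} gives the following.

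\begin{corollary}
The leaves of a closed singular Riemannian foliation on a compact manifold are the level sets of a map $H:M\to\R^n$ that satisfies \eqref{eq-T} and \eqref{eq-I} for some metric.
\end{corollary}

In codimension one the normal distribution is always integrable, so the foliation becomes isoparametric. Polar foliations of simply connected symmetric spaces of nonnegative curvature are isoparametric as well \cite{LiuR}. It is therefore natural to hope that the metric in Theorem \ref{thm-map}(c) can be chosen to have sections. This is false, even if the metric on $B$ is allowed to change.

\begin{theorem}\label{thm-example}
For each $k\geq4$ there is a polar foliation of codimension $k$ on a closed simply connected manifold of dimension $k+8$ that is not isoparametric for any Riemannian metric.
\end{theorem}

We do not know whether such examples exist in codimensions two and three. We also leave open whether Theorem \ref{thm-metric} holds for noncompact leaves, and whether the metric on $M/\F$ can be kept for non-polar foliations.

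Section \ref{sec-facts} collects background material. Theorem \ref{thm-map}(a),(b) is proved in Section \ref{sec-maps}, Theorems \ref{thm-metric} and \ref{thm-map}(c) in Section \ref{sec-metric}, and Theorem \ref{thm-example} in Section \ref{sec-example}.

\section{Facts about singular Riemannian foliations and reflection groups}\label{sec-facts}

A \emph{reflection group} on a simply connected complete manifold $N$ is a discrete group $\Gamma$ of isometries generated by reflections in hypersurfaces. A \emph{chamber} $C$ is the closure of a component $C^\circ$ of the complement of the mirrors. It maps homeomorphically onto $N/\Gamma$, and each isotropy group $\Gamma_x$ is a finite reflection group; see Davis \cite{Davis}.

\begin{theorem}[{\cite[Section 2]{Al11}, \cite{AG}}]\label{thm-known}
Let $\F$ be a polar foliation on a simply connected complete manifold $M$. Then the leaves are closed, and there is a section $\Sigma$ whose universal cover $N$ carries a reflection group $\Gamma$ with the following properties. The map $N\to M$ induces a homeomorphism $N/\Gamma\to M/\F$, under which $C^\circ$ corresponds to the regular leaves. It also induces an isomorphism from the algebra of basic functions onto $C^\infty(N)^\Gamma$.
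\end{theorem}

For a finite reflection group $W$ on $\R^k$, the invariant polynomials have $k$ homogeneous generators. They form the \emph{Chevalley map} $s:\R^k\to\R^k$, which is proper and separates orbits. Every smooth invariant function is a smooth function of $s$ \cite{Schwarz}.

For the rest of this section, $\F$ is a singular Riemannian foliation with compact leaves. Neighborhoods of leaves are always taken to be saturated. The unions of leaves of a given dimension are submanifolds, called \emph{strata}, and the singular ones have codimension at least two \cite{Molino}. We need the following facts.

\smallskip
(F1) \emph{Slice theorem} \cite{MR}. Let $L$ be a leaf and $V=\nu_pL$, with its infinitesimal foliation. The normal exponential map identifies a tube around $L$ with a neighborhood of the zero section in the \emph{model} $P\times_KV$. Here $P\to L$ is a principal bundle, and $K\subset O(V)$ permutes the leaves of $V$ through a finite group. The leaves of the model are the images of the products of $P$ with the leaves of $V$. The point leaves of $V$ form a subspace $V^0$, which splits off as a trivial factor, and $P\times_KV^0$ is the stratum through $L$.

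(F2) On the model, basic functions correspond to $K$-invariant basic functions on $V$. They are smooth functions of finitely many basic polynomials, which separate the leaves. Basic partitions of unity exist. The Laplacian of $V$ preserves basic functions. See \cite{LR,MR}.

(F3) If $\F$ is polar, then the foliation of $V$ is isoparametric, with a finite reflection group as Weyl group. Its regular leaves have constant principal curvatures along parallel normal fields. Its sections are linear subspaces that cover $V$, and they exponentiate to the local sections of $\F$ through $p$. See \cite{Al04,Terng}.
\smallskip

A \emph{cometric} is the dual $\sigma=(g')^*$ of a metric $g'$, so that $\sigma\,df$ is the gradient of $f$. Its \emph{transverse part} is the map $(f,h)\mapsto\sigma(df,dh)$ on pairs of basic functions. We call $g'$ and $\sigma$ \emph{adapted} if this map has basic values. The next lemma is standard; compare \cite[Chapter 6]{Molino}.

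\begin{lemma}\label{lem-adapted}
Let $g'$ be an adapted metric on a saturated open set. Then $\F$ is Riemannian for $g'$, the distance to each leaf is constant on leaves, and these distances depend only on the transverse part. The mean curvature is basic if and only if the Laplacian preserves basic functions.
\end{lemma}

\begin{proof}
The metric is bundle-like on the regular stratum. Paths with regular end points can be approximated by regular paths. A regular path can be replaced by a horizontal one that is not longer, starts at any point of the initial leaf, and ends on the final leaf. So the regular leaves are equidistant, with distances determined by the transverse part. Every leaf is a Hausdorff limit of regular ones, so the same holds for all leaves. A geodesic leaving a leaf orthogonally is initially a gradient line of the distance to that leaf. Hence the closed set of times at which a geodesic is orthogonal to the leaves is also open. The last claim follows from the formula $\Delta f=\Delta_{M/\F}f-df(\vec H)$ on the principal leaves, where $\vec H$ is the mean curvature vector.
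\end{proof}

Let $S$ be either $L$ or the stratum through $L$. Write $V=V'\oplus V''$ orthogonally, with $V'=0$ or $V'=V^0$ respectively. Near $L$ we have $S=P\times_KV'$. The model is a vector bundle over $S$ with fiber $V''$, and we identify it with the normal bundle $TM|_S/TS$.

\begin{lemma}\label{lem-model}
Let $g'$ be any adapted metric. Near $L$, the $g'$-normal exponential map of $S$ sends the leaves of the model onto the leaves of $\F$.
\end{lemma}

\begin{proof}
Let $e$ be this map and $e_0$ the identification in (F1). Let $h_t$ and $h^0_t$ be the fiberwise multiplications by $t$, transported to $M$ by $e$ and $e_0$. The maps $h^0_t$ send leaves to leaves. The maps $h_t$ form the flow, at time $\log t$, of
\begin{equation}\label{eq-E}
E=\tfrac12\nabla' d'(\,\cdot\,,S)^2 .
\end{equation}
By Lemma \ref{lem-adapted}, $E$ preserves basic functions. Thus the generators in (F2) satisfy a smooth autonomous differential equation along the flow, and $h_t^{\pm1}$ sends leaves into leaves. Since $e$ and $e_0$ agree on $S$ and induce the same map on its normal bundle,
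\[
e_0\circ e^{-1}=\lim_{t\to0}(h_t^0)^{-1}\circ h_t,\qquad e\circ e_0^{-1}=\lim_{t\to0}h_t^{-1}\circ h^0_t .
\]
The leaf space is Hausdorff, so both limits send leaves into leaves.
\end{proof}

\section{Maps and reflection groups}\label{sec-maps}

The goal of this section is the following global form of Chevalley's theorem.

\begin{theorem}\label{thm-reflection}
Let $\Gamma$ be a reflection group on a simply connected complete manifold $N$, with chamber $C$ and projection $q:N\to C$. There is a closed embedding $\Phi:C\to C$, with image in $C^\circ$ and restricting to a local diffeomorphism on $C^\circ$, such that
\[
(\Phi\circ q)^*C^\infty(N)=C^\infty(N)^\Gamma .
\]
\end{theorem}

\subsection{Motivation}
Let $N=\R$ and $\Gamma=\{\pm1\}$. The vector field $\nabla\log x^2=\frac2x\partial_x$ has a pole at the wall, but in the coordinate $s=x^2$ it equals $4\partial_s$. Its flow at time one is $\Phi(x)=\sqrt{x^2+4}$, which has all the required properties. So we shall push the chamber into its own interior by a flow that is smooth in Chevalley coordinates. The flow is modeled on the reversed mean curvature flow of isoparametric submanifolds, which Liu and Terng \cite{LT} showed to be polynomial in these coordinates.

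\subsection{Proof of Theorem \ref{thm-reflection}}
In normal coordinates at $x\in C$, the group $\Gamma_x$ is linear and $C$ is a Weyl chamber. Let $\alpha_1,\dots,\alpha_m$ be linear forms that define the mirrors through $x$ and are positive on $C^\circ$. Let $s$ be the Chevalley map of $\Gamma_x$, with $s$ the identity if $x\in C^\circ$. We call $s$ a \emph{Chevalley chart} at $x$.

An invariant partition of unity gives an invariant smooth function $\delta\geq0$ which, near each $x$, is a positive smooth multiple of $\prod\alpha_i^2$. On the complement of the mirrors, set $Z=\nabla\log\delta$. If $f$ is invariant, then near $x$
\[
Zf=2\sum_i\frac{\langle\nabla\alpha_i,\nabla f\rangle}{\alpha_i}+\text{a smooth function}.
\]
The $i$th numerator is odd under the $i$th reflection, so it is divisible by $\alpha_i$. Hence $Zf$ extends to a smooth invariant function. Choose an invariant smooth $F\geq0$ that is proper on $C$, and put
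\[
Y=(1+(ZF)^2)^{-1/2}Z .
\]
Then $Y$ preserves $C^\infty(N)^\Gamma$, and on $C^\circ$ we have $|YF|\leq1$ and $Y\delta\geq0$. So the flow $\Phi_t$ of $Y$ on $C^\circ$ exists for all $t\geq0$.

\begin{lemma}\label{lem-flow}
The flow extends continuously to $[0,\infty)\times C$, and each $\Phi_t:C\to C$ is a closed embedding. If $s$ and $s'$ are Chevalley charts at $x$ and $\Phi_t(x)$, then near $x$ we have $s'\circ\Phi_t=\Theta\circ s$ for a local diffeomorphism $\Theta$ of $\R^k$.
\end{lemma}

\begin{proof}
The components of $Ys$ are smooth invariant functions near $x$. Hence $Ys=\hat Y\circ s$ there, for a smooth vector field $\hat Y$ on $\R^k$. If $\hat\Phi_t$ is its flow, then $s\circ\Phi_t=\hat\Phi_t\circ s$ on $C^\circ$, near $x$ and for small $t\geq0$. Since $s$ is a closed embedding of the Weyl chamber, this formula extends $\Phi_t$ continuously to a neighborhood of $x$ in $C$.

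The time for which this works is uniform on compact sets, and $|F\circ\Phi_t-F|\leq t$. So the extension exists for all $t\geq0$ and is proper. The transition maps between Chevalley charts are restrictions of local diffeomorphisms. Indeed, each chart is a smooth function of the other, and the interior of its image is dense in the image. Composing finitely many short flows and transition maps gives $\Theta$.

Finally, suppose that two trajectories meet at a positive time. In a chart at the meeting point both are integral curves of $\hat Y$, so they also agree slightly earlier. Thus $\Phi_t$ is injective.
\end{proof}

\begin{lemma}
$\Phi_1(C)\subset C^\circ$.
\end{lemma}

\begin{proof}
Let $x\in\partial C$, and let $v$ be a constant vector field in normal coordinates with all $\alpha_i(v)>0$. On $C^\circ$ near $x$,
\[
v(\log\delta)=2\sum_i\frac{\alpha_i(v)}{\alpha_i}+O(1)\geq\frac{c_1}{\min_i\alpha_i}\geq c_2\,\delta^{-1/2m},
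\]
with $c_1,c_2>0$. Therefore $Y(\log\delta)\geq c_3\,\delta^{-1/m}$ near $x$. By compactness, for each $R$ there are $\beta,c,\delta_0>0$ such that $Y(\delta^\beta)\geq c$ wherever $F\leq R+1$ and $0<\delta<\delta_0$. It follows that $\delta(\Phi_1(y))^\beta\geq\min\{c,\delta_0^\beta\}$ for all $y\in C^\circ$ with $F(y)<R$. By continuity, this also holds for $y\in\partial C$.
\end{proof}

Set $\Phi=\Phi_1$. Since $\Phi(x)\in C^\circ$, the chart $s'$ in Lemma \ref{lem-flow} is an ordinary chart of $N$. Thus $\Phi\circ q=\Theta\circ s$ locally, and this map is smooth. An invariant function $f$ is locally of the form $u\circ s=u\circ\Theta^{-1}\circ\Phi\circ q$ with $u$ smooth. So the function $f\circ\Phi^{-1}$ on the closed set $\Phi(C)$ has smooth local extensions, and therefore a smooth extension to $N$. This proves Theorem \ref{thm-reflection}. \qed

\subsection{Proof of Theorem \ref{thm-map}(a),(b)}
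Use Theorem \ref{thm-known} to identify $B$ with $C$, and let $\pi:N\to\Sigma$ be the covering map. The projection $\Sigma\to B$ is a continuous left inverse of $\pi|_C$. Hence $\pi|_C$ is a closed embedding, and it maps $C^\circ$ diffeomorphically onto an open set. Put $G=\pi\circ\Phi$. Theorems \ref{thm-known} and \ref{thm-reflection} give $H^*C^\infty(\Sigma)=C^\infty(M)^\F$. In particular $H$ is smooth, and (a) holds.

The map $H$ is a submersion at regular points. At a singular point, the gradient of every basic function lies in the trivial factor of the infinitesimal foliation, whose dimension is less than $\dim\Sigma$. So the point is critical. Inner products of gradients of basic functions are basic, so (a) gives \eqref{eq-T}. The claim about \eqref{eq-I} follows from (a) and the formula for the Laplacian in the proof of Lemma \ref{lem-adapted}. \qed

\section{Metrics with basic mean curvature}\label{sec-metric}

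In this section the leaves are compact, and densities are smooth and positive. Call a cometric $\sigma$ and a density $\mu$ on a saturated open set \emph{balanced} if $\dv_\mu(\sigma\,df)$ is basic for every basic $f$. By the Leibniz rule, $\sigma$ is then adapted. The same rule gives two further properties.
\begin{enumerate}
\item[(B1)] A balanced pair stays balanced if $\mu$ is multiplied by a positive basic function.
\item[(B2)] Cometrics balanced with the same $\mu$ can be glued by a basic partition of unity, and the result is balanced with $\mu$.
\end{enumerate}
By Lemma \ref{lem-adapted}, we need a metric that is balanced with its own volume. We first find a balanced pair, and then correct the volume.

\subsection{Equivalent densities}
Write $\mu'\sim\mu$ if $\mu'=b\mu+\Lie_Y\mu$, where $b>0$ is basic and $Y$ is tangent to the leaves. We have $\Lie_Y(w\mu)=\Lie_{wY}\mu$ for every function $w$, and $\Lie_{bY}\mu=b\Lie_Y\mu$ for basic $b$. Hence $\sim$ is an equivalence relation, and its classes are closed under convex combinations with basic coefficients.

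\begin{lemma}\label{lem-moser}
If $(\sigma,\mu)$ is balanced and $\mu'\sim\mu$, then $\mu'$ is balanced with a cometric that has the same transverse part as $\sigma$.
\end{lemma}

\begin{proof}
Put $\mu_t=b\mu+t\Lie_Y\mu$ and $Y_t=-(\mu/\mu_t)Y$ for $0\leq t\leq1$. The flow $\varphi_t$ of $Y_t$ exists because the leaves are compact. Since $\Lie_{Y_t}\mu_t=-\dot\mu_t$, we have $\varphi_1^*\mu'=b\mu$. As $\varphi_1$ fixes every basic function, $(\varphi_1)_*\sigma$ is the required cometric, by (B1).
\end{proof}

Let $L$, $S$, $g'$ be as in Lemma \ref{lem-model}. Use that lemma to identify a neighborhood of $L$ with part of the model, so that the field $E$ of \eqref{eq-E} is the Euler field of $V''$. A metric on $L$ and a connection on $P$ define a Sasaki metric on $P\times_KV$; compare \cite{ACCI}. Denote its cometric by $\sigma^0$ and its volume by $\mu^0$.

\begin{lemma}\label{lem-radial}
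The pair $(\sigma^0,\mu^0)$ is balanced. If $\dv_\mu E$ is basic, then $\mu\sim\mu^0$ near $L$. If moreover $L$ is a point, then $\mu/\mu^0$ is basic near $L$.
\end{lemma}

\begin{proof}
The horizontal spaces of the connection are tangent to the leaves. So the Laplacian of a basic function is its fiberwise Euclidean Laplacian, which is basic by (F2).

Let $\pi$ be the projection of the model onto $S$, and let $u=\log(\mu/\mu^0)$. Then $Eu=\dv_\mu E-\dim V''$ is basic, and hence so is
\[
u-u\circ\pi=\int_0^1(Eu)\circ h_t\,\frac{dt}t .
\]
Thus $\mu=b\,(w\circ\pi)\,\mu^0$, with $b>0$ basic and $w>0$ a function on $S$. If $L$ is a point, then $S$ consists of point leaves and $w\circ\pi$ is basic.

In general, $K$ acts on $V'$ through a finite group. So $S$ is a finite quotient of an open subset of $\hat L\times V'$, where $\hat L$ is a connected finite cover of $L$. The Green operator of $\hat L$ gives $w=\bar w+\Delta_{\hat L}v$. Here $\bar w>0$ is the leafwise average, and $v$ is a smooth function on $S$. Let $Y$ be the lift of the leafwise gradient of $v$ by the connection. It is tangent to the leaves. Since the connection preserves Lebesgue measure, $\dv_{\mu^0}Y=(w-\bar w)\circ\pi$. Therefore $\mu=b(\bar w\circ\pi)\mu^0+\Lie_{bY}\mu^0$.
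\end{proof}

\subsection{Balanced pairs}
Let $M_d$ be the closed set formed by the leaves of dimension at most $d$.

\begin{proposition}\label{prop-general}
There is a balanced pair $(\sigma,\mu)$ on $M$ with $\mu=\vol_\sigma$ near $M_0$.
\end{proposition}

\begin{proof}
Identify a neighborhood of $M_0$ with part of its normal bundle. By Lemma \ref{lem-model}, this bundle has local linear trivializations $O\times V''$ in which the leaves are products of points with the leaves of an infinitesimal foliation. Using a partition of unity on $M_0$, glue the trivial connections to a linear connection, and glue the Euclidean cometrics of the fibers to a fiberwise constant tensor $\sigma_v$. Put
\[
\sigma=\sum_a\tilde X_a\otimes\tilde X_a+\sigma_v,
\]
where the $\tilde X_a$ are the lifts of a local orthonormal frame of $M_0$. Functions pulled back from $M_0$ are basic. Hence each $\tilde X_a$ preserves basic functions. Its divergence for $\vol_\sigma$ is a function on $M_0$, because $\tilde X_a$ is a linear vector field and $\vol_\sigma$ is translation invariant along the fibers. For basic $f$, the function $\dv(\sigma_v\,df)$ is a convex combination of Euclidean Laplacians of $f$, so it is basic. Thus $(\sigma,\vol_\sigma)$ is balanced near $M_0$.

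Suppose now that $(\sigma,\mu)$ is balanced on a neighborhood $U$ of $M_{d-1}$, and let $S=M_d\setminus M_{d-1}$. Convex combinations of adapted cometrics with basic coefficients are adapted. So, after shrinking $U$, there is an adapted metric $g'$ on $M$ that is dual to $\sigma$ on $U$. Take the product of a density on $S$ with Lebesgue measure on the normal spaces, and transport it by the $g'$-normal exponential map. This gives a density $\mu_S$ near $S$ for which $\dv_{\mu_S}E$ is locally constant. Near $S\cap U$ the function $\dv_\mu E$ is basic too, because there $E$ is the $\sigma$-gradient of a basic function.

Let $\chi:M\to[0,1]$ be basic, supported in $U$, and equal to $1$ near $M_{d-1}$. The density $\mu'=\chi\mu+(1-\chi)\mu_S$ is defined near $M_d$. By Lemma \ref{lem-radial}, near each leaf of $S$ it is equivalent to the corresponding $\mu^0$. By Lemma \ref{lem-moser}, it is balanced there with some cometric. Now (B2) gives a balanced pair near $M_d$ that agrees with $(\sigma,\mu)$ near $M_{d-1}$. The proposition follows by induction.
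\end{proof}

\begin{proposition}\label{prop-polar}
If $\F$ is polar, there is a balanced pair $(\sigma,\mu)$ on $M$ such that $\sigma$ has the same transverse part as $g^*$ and equals $g^*$ near $M_0$. Near each point of $M_0$, the density $\mu$ is a basic multiple of Lebesgue measure in normal coordinates.
\end{proposition}

\begin{proof}
Take $S=L$ and $g'=g$ in Lemma \ref{lem-radial}. By (F3), the regular leaves have the same normal spaces for $g^*$ and $\sigma^0$. So near a principal leaf, the $g$-gradient of a basic function is a combination, with basic coefficients, of $\sigma^0$-gradients of basic functions. Hence $(g^*,\mu^0)$ is balanced.

Cover $M$ by tubes carrying such densities $\mu_i$, and let $\mu=\sum\chi_i\mu_i$ for a basic partition of unity. Consider any leaf $L$. Each $\mu_i$ defined near $L$ is balanced with $g^*$, so $\dv_{\mu_i}E$ is basic. By Lemma \ref{lem-radial}, $\mu\sim\mu^0$ near $L$, and $\mu/\mu^0$ is basic if $L$ is a point. Apply Lemma \ref{lem-moser} near the leaves of positive dimension, keep $g^*$ near $M_0$, and glue by (B2).
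\end{proof}

\subsection{Proof of Theorems \ref{thm-metric} and \ref{thm-map}(c)}
Let $(\sigma,\mu)$ be given by Proposition \ref{prop-general}, or by Proposition \ref{prop-polar} in the polar case. Let $g'$ be dual to $\sigma$, and write $\vol_{g'}=e^u\mu$. We look for a field $A$ of $g'$-symmetric endomorphisms such that
\begin{equation}\label{eq-A}
A\nabla'f=0\ \text{ for all basic }f,\qquad u+\tfrac12\tr A\ \text{ is basic}.
\end{equation}
Then $\tilde g=g'(e^A\cdot,\cdot)$ gives basic functions the same gradients as $g'$, and its volume is a basic multiple of $\mu$. By (B1) and Lemma \ref{lem-adapted}, $\F$ is Riemannian with basic mean curvature for $\tilde g$.

Solutions of \eqref{eq-A} can be glued by basic partitions of unity. On $M\setminus M_0$ there are local unit vector fields $Y_j$ tangent to the leaves. With an ordinary partition of unity $\psi_j$, take $A=-2u\sum\psi_jY_j\otimes Y_j^\flat$. Near $M_0$, in the case of Proposition \ref{prop-general}, take $A=0$.

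It remains to solve \eqref{eq-A} near a point $p\in M_0$ in the polar case, where $g'=g$. Work in normal coordinates on $V=T_pM$, with a linear section $\mathfrak a$ and Weyl group $W$. The cometric of $g|_{\mathfrak a}$ is a $W$-invariant symmetric $2$-tensor on the Euclidean space $\mathfrak a$. The Hessian theorem of Mendes \cite[Theorem 4.1]{Mendes} says that every polynomial tensor of this kind is a sum $\sum a_j\Hess b_j$ with $W$-invariant $a_j,b_j$. The same holds for smooth germs, with smooth $a_j$. Indeed, by Malgrange's preparation theorem, a smooth germ is a combination of polynomial tensors with invariant coefficients, and we can average over $W$.

Extend $a_j,b_j$ to basic functions on $V$, and put $\tau=\sum a_j\Hess b_j$, with Euclidean Hessians. Along a regular leaf, $\tau$ is block diagonal with respect to the normal and tangent spaces. The normal block equals that of $g^*$, since $\tau(df,dh)$ and $g^*(df,dh)$ are basic for basic $f,h$ and agree on $\mathfrak a$. The tangent block is minus the shape operator of the parallel normal field $\sum a_j\nabla b_j$. By (F3), $\det\tau$ is basic, and $\tau\,df=g^*df$ for basic $f$. At the origin, $\tau$ and $g^*$ agree on every section, hence they are equal. So $\tau$ is a cometric near $p$, and its volume is a basic multiple of $\mu$. The field $A$ defined by $\tau^{-1}=g(e^A\cdot,\cdot)$ solves \eqref{eq-A}.

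In the polar case, $\tilde g$ has the same transverse part as $g$. So it induces the same metric on $M/\F$, and it is complete because $M\to M/\F$ is proper. In the general case, choose a proper basic function $F$ and multiply $\tilde g$ by the basic function $1+|\tilde\nabla F|^2$. The result is complete, and its Laplacian still preserves basic functions. This proves Theorem \ref{thm-metric}. Theorem \ref{thm-map}(c) follows from it and Theorem \ref{thm-map}(a). \qed

\section{Polar foliations that are never isoparametric}\label{sec-example}

The regular leaf of our example is the $8$-manifold $L=PGL_3(\C)/AN$, where $AN$ is the group of upper triangular matrices with positive diagonal. The group $PU(3)$ acts simply transitively on $L$. We encode the action of $PGL_3(\C)$, which preserves no volume, in a finite family of circle actions. The difficulty is to exclude every other family with the same topology.

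\subsection{Rational idempotents}
Let $\I$ be the set of rank one idempotents in $M_3(\Q)$. Write $p\perp q$ if $pq=qp=0$; this makes $\I$ a graph. A \emph{frame} is a triple of mutually orthogonal elements, and its sum is the identity $I$. Frames correspond to bases of $\Q^3$ up to scaling, and an elementary change of basis keeps one element of the frame. So the graph is connected. Put $\mathfrak g=M_3(\Q)/\Q I$, with the nondegenerate quadratic form $\kappa(x)=\tr x^2-\frac13(\tr x)^2$.

The next lemma is an analogue of Gleason's theorem. Results of this kind for idempotents are due to Mushtari; see \cite{Mushtari}. We include a proof.

\begin{lemma}\label{lem-gleason}
Every linear relation in $\mathfrak g$ among elements of $\I$ is a linear combination of the relations $p_1+p_2+p_3=0$ given by frames.
\end{lemma}

\begin{proof}
By duality, it suffices to show that a function $f:\I\to\Q$ with sum zero on all frames is the restriction of a linear functional. Write idempotents as $v\otimes\xi$ with $\xi(v)=1$. For dual bases $(v_i)$, $(\xi_i)$ and $a,b\in\Q$, the frame relation gives
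\[
f\big(v_1\otimes(\xi_1-a\xi_2-b\xi_3)\big)=-f\big((v_2+av_1)\otimes\xi_2\big)-f\big((v_3+bv_1)\otimes\xi_3\big).
\]
Here $\xi_2,\xi_3$ can be any basis of the annihilator of $v_1$. On this plane, the function $\eta\mapsto f(v_1\otimes(\xi_1+\eta))-f(v_1\otimes\xi_1)$ is therefore additive on independent pairs. By inserting a third vector, we see that it is additive on all pairs, and so it is linear. The same argument applies with vectors and covectors exchanged.

It follows that $F(v,\xi)=\xi(v)f\big(v\otimes\xi/\xi(v)\big)$, defined for $\xi(v)\neq0$, is in each variable the restriction of a linear function. Fix a basis $(\xi_j)$, and let $F'$ be the bilinear form with $F'(\cdot,\xi_j)=F(\cdot,\xi_j)$. Then $F(v,\cdot)=F'(v,\cdot)$ whenever all $\xi_j(v)\neq0$. Such $v$ span $\Q^3$ and are Zariski dense, so linearity in $v$ gives $F=F'$.
\end{proof}

Choose a finite union of frames $\PP_0\subset\I$ so large that:
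\begin{enumerate}
\item[(P1)] the products $p\wedge q$ with $p\perp q$ in $\PP_0$ span the same subspace of $\Lambda^2\mathfrak g$ as those with $p\perp q$ in $\I$;
\item[(P2)] a quadratic form on $\mathfrak g$ that vanishes on the span of each orthogonal pair in $\PP_0$ is zero.
\end{enumerate}
Condition (P2) can be met because the matrices diagonalizable over $\Q$ are Zariski dense. It implies that $\PP_0$ spans $\mathfrak g$. By Lemma \ref{lem-gleason}, there is a finite connected set $\PP\supset\PP_0$ such that:
\begin{enumerate}
\item[(P3)] all linear relations in $\mathfrak g$ among elements of $\PP_0$ follow from the frames in $\PP$.
\end{enumerate}

\subsection{Circle actions}
Each $p\in\I$ defines a free circle action $\gamma_p(z)=I+(z-1)p$ on $L$. If $p\perp q$, then $\gamma_p$ and $\gamma_q$ commute. The resulting $T^2$-action is conjugate to left translation by $\mathrm{diag}(z,w,1)$ on $PU(3)$. We call a $T^2$-action \emph{standard} if it is equivariantly diffeomorphic to this one.

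\begin{proposition}\label{prop-rigid}
There is no family of smooth circle actions $(\gamma'_p)_{p\in\PP}$ on $L$ that preserve a common density and such that, whenever $p\perp q$, the actions $\gamma'_p$ and $\gamma'_q$ commute and define a standard $T^2$-action.
\end{proposition}

\begin{proof}
Suppose that such a family exists, and let $X_p$ be the generator of $\gamma'_p$, with period $2\pi$.

\emph{Step 1: $X_{p_1}+X_{p_2}+X_{p_3}=0$ for each frame in $\PP$.}
With real coefficients, $H^*(L)=\Lambda(x_3,x_5)$. Let a torus $T$ act on $L$, and consider the spectral sequence of its Borel construction. The transgression of $x_3$ is a quadratic form $Q_T$ on the Lie algebra, natural in $T$, and $H^4_T(L)=H^4(BT)/\R Q_T$. The kernel of $H^*(BT)\to H^*_T(L)$ is generated by $Q_T$ and one cubic form.

For an orthogonal pair, $L/T^2$ is the flag manifold of $\C^3$. By Borel's description of its cohomology, $Q_{T^2}$ is a nonzero multiple of $\kappa$ on the span of $p$ and $q$. Since $\kappa(p)\neq0$ and $\PP$ is connected, we can normalize $x_3$ so that all these multiples equal $1$. The flag manifold is stably parallelizable, so the equivariant Pontryagin class $p_1^{T^2}(TL)$ vanishes.

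Now let $T=T^3$ be the torus of a frame. A quadratic form on $\R^3$ is determined by its restrictions to the coordinate planes. Hence
\[
Q_T(a)=\kappa\Big(\sum a_ip_i\Big)=\tfrac13\sum_{i<j}(a_i-a_j)^2 .
\]
A form representing $p_1^T(TL)$ restricts to a multiple of $Q_T$ on each coordinate plane, and the multiples agree on the axes. So $p_1^T(TL)=0$.

The quotient of $H^*(BT^3)$ by two forms has infinite dimension. So $T$ does not act almost freely, and some circle in $T$ has a fixed point. The form $Q_T$ vanishes on such a circle, which is therefore the diagonal one. At the fixed point, the equivariant Pontryagin class restricts to the sum of the squares of the weights. Hence all weights vanish, and the diagonal circle acts trivially.

\emph{Step 2: commutation relations.}
By Step 1 and (P3), there is a $\Q$-linear map $\phi$ from $\mathfrak g$ to the divergence free vector fields, with $\phi(p)=X_p$ for $p\in\PP_0$. By (P1), $[\phi(p),\phi(q)]=0$ for \emph{all} orthogonal pairs in $\I$.

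Fix a frame in $\PP_0$, and let $e_{ij}$ be the matrix units of a corresponding basis. Put $X_i=\phi(e_{ii})$ and $Y_{ij}=\phi(e_{ij})$. For distinct $i,j,k$, we have the orthogonal pairs
\[
e_{kk}\perp e_{ii}+e_{ij},\qquad e_{jj}+e_{ij}\perp e_{kk}+e_{ik},\qquad e_{ii}+e_{ij}\perp e_{kk}+e_{jk}-e_{ik},
\]
and their transposes. They give, in turn,
\[
[X_k,Y_{ij}]=0,\qquad [Y_{ij},Y_{ik}]=[Y_{ji},Y_{ki}]=0,\qquad [Y_{ij},Y_{jk}]=[X_i,Y_{ik}].
\]
Expand $Y_{ij}=\sum_{m\in\mathbb Z}Y^m_{ij}$ in a Fourier series for the torus of the frame. By the first relation and Step 1, we can index the terms so that $\operatorname{ad}X_i$, $\operatorname{ad}X_j$, $\operatorname{ad}X_k$ act on $Y^m_{ij}$ by $\sqrt{-1}\,m$, $-\sqrt{-1}\,m$, $0$. The $Y^m_{ij}$ are complex divergence free vector fields, and $\overline{Y^m_{ij}}=Y^{-m}_{ij}$. Distinct pairs of terms in the remaining brackets have distinct weights. Therefore
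\begin{equation}\label{eq-modes}
[Y^m_{ij},Y^n_{ik}]=[Y^m_{ji},Y^n_{ki}]=0,\qquad [Y^m_{ij},Y^n_{jk}]=\delta_{mn}\sqrt{-1}\,m\,Y^m_{ik}.
\end{equation}

\emph{Step 3: $Y^m_{ij}=0$ for $m\neq0$.}
Fix $m\neq0$ and put $Z_{ij}=Y^m_{ij}/(\sqrt{-1}\,m)$, so that $[Z_{ij},Z_{jk}]=Z_{ik}$. For $h_{ij}=[Z_{ij},Z_{ji}]$, the Jacobi identity gives $[h_{ij},Z_{ik}]=Z_{ik}$ and $[h_{ij},Z_{kj}]=Z_{kj}$, and then $[h_{ij},Z_{ij}]=2Z_{ij}$. Thus $Z_{12},Z_{23},Z_{21},Z_{32}$ satisfy Serre's relations, and $e_{ij}\mapsto Z_{ij}$ extends to a complex Lie algebra homomorphism $Z$ on $\mathfrak{sl}_3(\C)$.

By \eqref{eq-modes}, $Z_{ij}$ commutes with $\overline{Z_{ik}}$, $\overline{Z_{kj}}$, $\overline{Z_{jk}}$ and $\overline{Z_{ki}}$, which generate the conjugate algebra. So $x\mapsto Z(x)+\overline{Z(x)}$ is a homomorphism into the real divergence free vector fields. As $L$ is compact, it integrates to a volume preserving action of $SL_3(\C)$.

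We show that this action is trivial, following Furstenberg's proof of Borel's density theorem \cite{Fur}. The isotropy algebra $\mathfrak s_y$ at $y\in L$ has real dimension at least $16-8>0$, and $y\mapsto\mathfrak s_y$ is a measurable equivariant map to a union of Grassmannians. By Poincar\'e recurrence, almost every $\mathfrak s_y$ is recurrent under a given unipotent one-parameter subgroup. The orbits of such a subgroup in a Grassmannian are polynomial curves and have limits, so recurrent points are fixed. Finitely many of these subgroups generate $SL_3(\C)$. Hence almost every $\mathfrak s_y$ is a nonzero ideal, and so is all of $\mathfrak{sl}_3(\C)$. Thus $Z+\overline Z=0$, and $Z=0$ by complex linearity.

\emph{Step 4: conclusion.}
By Step 3, each $X_i$ commutes with all of $\phi(\mathfrak g)$. The frame in $\PP_0$ was arbitrary, so the $X_p$ with $p\in\PP_0$ generate a torus $T$ of diffeomorphisms of $L$. Extend $\phi$ to an $\R$-linear map from $\mathfrak g\otimes\R$ to the Lie algebra of $T$. By (P2) we have $Q_T\circ\phi=\kappa$, so $\phi$ is injective and $\dim T\geq8$. An effective torus action has a free orbit. Hence $T$ is transitive and $L$ is a torus, which is absurd.
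\end{proof}

\subsection{Proof of Theorem \ref{thm-example}}
We build the foliation from a chamber and groups attached to its faces, in the manner of Davis \cite{Davis} and of Grove and Ziller \cite{GZ}.

\emph{The chamber.}
For each $p\in\PP$, let $C_p$ be a sphere $S^{k-1}$ with one open ball removed for each neighbor of $p$ in $\PP$. Glue $C_p$ to $C_q$ along a boundary sphere whenever $p\perp q$, compatibly with orientations. The result is a connected sum of copies of $S^1\times S^{k-2}$. It bounds a boundary connected sum $C$ of copies of $D^2\times S^{k-2}$, which is simply connected because $k\geq4$. Introduce corners along the spheres $C_p\cap C_q$. For $x\in C$, the set $\tau(x)=\{p:x\in C_p\}$ is empty, a single element, or an orthogonal pair. Choose a metric on $C$ such that each $x$ has a neighborhood isometric to a product $O\times[0,\epsilon)^{\tau(x)}$.

\emph{The foliation.}
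For $\tau=\tau(x)$, the torus $T_\tau=(S^1)^\tau$ acts freely on $L$ through the $\gamma_p$ with $p\in\tau$. Let $M$ be obtained from $L\times C$ by collapsing the $T_{\tau(x)}$-orbits in each $L\times\{x\}$. Let $\F$ be the partition into the fibers $L_x$ of the projection $\rho:M\to C$. The map $[l,(y,r)]\mapsto(y,[l,r])$ identifies the part of $M$ over $O\times[0,\epsilon)^\tau$ with an open subset of
\begin{equation}\label{eq-chart}
O\times(L\times_{T_\tau}\C^\tau),\qquad\text{where }[l,tz]=[tl,z]\text{ for }t\in T_\tau .
\end{equation}
These charts are compatible, as one sees in polar coordinates. So $M$ is a closed manifold of dimension $k+8$. Each $M_p=\rho^{-1}(C_p)$ is a submanifold of codimension two with oriented normal bundle.

A $T_\tau$-invariant metric on $L$ induces a quotient metric on \eqref{eq-chart}, for which $\F$ is Riemannian. For each of these metrics, $\rho$ is a Riemannian submersion over $C^\circ$ with horizontal leaves $\{l\}\times C^\circ$. Gluing them by a basic partition of unity keeps this property. By Lemma \ref{lem-adapted}, we obtain a metric for which $\F$ is Riemannian with integrable normal distribution, hence polar.

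The group $\pi_1(M)$ is a quotient of $\pi_1(L\times C^\circ)=\pi_1(PU(3))$. The latter is generated by an orbit of any $\gamma_p$, and such an orbit bounds a disc normal to $M_p$. Thus $M$ is simply connected.

\emph{The obstruction.}
Suppose that $\F$ is isoparametric for a metric $g'$. The normal distribution of the regular leaves is then a flat connection over the simply connected manifold $C^\circ$. Parallel transport therefore identifies all regular leaves with one of them, which we call $L$ again. Since the mean curvature is basic, parallel transport multiplies leaf volumes by constants. So the normalized leaf volumes all correspond to one density $\omega$ on $L$.

Let $x\in C$ and $\tau=\tau(x)$. By Lemma \ref{lem-model}, the $g'$-normal exponential map of $L_x$ identifies a tube around $L_x$ with part of the model \eqref{eq-chart}, preserving the leaves. The leaves in each normal space are $T_\tau$-orbits. They lie in $g'$-spheres about the origin, so the rotations of $\C^\tau$ are $g'$-isometries of the normal spaces, and they permute the linear sections. By (F3), they define an action $R^x$ of $T_\tau$ on the tube that preserves each leaf and the normal distribution of the regular leaves. Hence $R^x$ commutes with parallel transport, and induces an action $\gamma^x$ of $T_\tau$ on $L$. This action is standard if $\tau$ is a pair.

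The action $\gamma^x$ preserves $\omega$. Indeed, the homotheties $h_t$ of the tube restrict to parallel transports between regular leaves. So on a regular leaf $L'$ of the tube, $\omega$ is the pullback of the normalized volume of $h_t(L')$, for every $0<t\leq1$. As $t\to0$, these pullbacks converge to the product of the normalized volume of $L_x$ with Haar measure on the fibers of $L'\to L_x$. This limit is $R^x$-invariant.

Finally, for $x\in C_p$, the circle factor $\gamma^x_p$ does not depend on $x$. To see this, take $x'$ with $\tau(x')=\{p\}$ and $L_{x'}$ inside the tube around $L_x$. The circle $R^x_p$ fixes $M_p$ pointwise, and preserves the leaves and the normal distribution. It therefore maps geodesic rays leaving $L_{x'}$ orthogonally to $M_p$ to rays of the same kind, since these are horizontal lifts of one curve in $C$. It acts on their initial vectors by positive rotation with weight one. The same is true of $R^{x'}_p$. The points at a small fixed distance along these rays form a regular leaf, on which the two actions thus agree. Hence $\gamma^x_p=\gamma^{x'}_p$. The points $x'$ with $\tau(x')=\{p\}$ form a connected dense subset of $C_p$, and the claim follows.

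We have obtained circle actions $\gamma'_p=\gamma^x_p$ that preserve $\omega$. If $p\perp q$, then a point of $C_p\cap C_q$ shows that $\gamma'_p$ and $\gamma'_q$ commute and define a standard action. This contradicts Proposition \ref{prop-rigid}. \qed

\end{document}
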